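# How Many Degrees of Freedom Does a Filtered Innovation Process Have?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sparse stochastic process is obtained by passing a white Lévy noise (an innovation process) through a linear filter. We determine the rate-distortion dimension of such processes. It equals $\min\{\rho,W\}$, where $W$ is the measure of the support of the frequency response and $\rho$ is the rate of innovation of the noise. For impulsive Poisson noise with rate $\lambda$ and amplitudes of information dimension $d$, we have $\rho=\lambda(1+d)$; for all other noises, $\rho=\infty$. The spectrum may be any measurable set and the amplitude law may be singular. The impulse response only needs a square-integrable derivative. More generally, we express the leading term of the rate-distortion function through the quantization entropy of Ghourchian, Amini and Gohari, whether or not any dimension exists. It follows that every filter of bandwidth at least $\rho$ retains, to leading order, all the information in the innovation.

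## I. Introduction

There are two classical ways to count the degrees of freedom of a signal per unit time. The first is spectral. Signals whose spectrum has measure $W$ need $W$ samples per unit time [1], and a Gaussian process with such a spectrum needs about $\frac W2\log\frac1D$ nats per unit time at small distortion $D$ [2]. The second is parametric. A stream of $\lambda$ pulses per unit time has $2\lambda$ free parameters, its *rate of innovation* [3]. Sparse stochastic processes [4], which are filtered white Lévy noises, include both models.

In information theory, degrees of freedom are measured by Rényi's information dimension [5] or by the rate-distortion dimension [6]. Dimensions of this kind govern analog compression with random linear measurements [7]–[9]. For stationary sequences of finite variance, Geiger and Koch [10] proved that the dimension is at most the measure of the spectral support, with equality in the Gaussian case. Non-Gaussian ARMA sequences are treated in [11]; their frequency responses are rational, so no band is removed.

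In continuous time, Ghourchian, Amini and Gohari [12] introduced the entropy rate $\mathcal H_{m,n}(X)$ of a white Lévy noise $X$ quantized with amplitude step $1/m$ and time step $1/n$. They evaluated it for stable and Poisson noises and left more general processes open. Fageot, Fallah and Horel [13] extended their analysis to further Lévy processes. Aurzada and Dereich [14] found the coding complexity of Lévy processes up to constant factors. For piecewise-constant paths under $L^1$ distortion, [15] constructs codes in which a constant of the form $\lambda(1+d)$ appears, and conjectures their optimality for uniform and Cantor jumps. These works do not cover general filters.

We consider an arbitrary white Lévy noise and a filter with an arbitrary spectrum of measure $W$. We prove that the rate-distortion function of the output satisfies
$$R(m^{-2})=\min_{1\le k\le m}\Big\{\mathcal H_{k,k}(X)+W\log\frac mk\Big\}+o(\log m)\tag{1}$$
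whenever its growth is logarithmic. Consequently, if the amplitude dimension exists,
$$\lim_{D\to0}\frac{R(D)}{\frac12\log(1/D)}=\min\{\rho,W\}.\tag{2}$$

The difficulty lies in the lower bound, particularly when $\lambda<W<2\lambda$. Two impulse trains then have, together, more impulses than the band has degrees of freedom, so linear independence cannot separate them. If the amplitudes are singular, a Jacobian computation does not suffice either. Formula (2) resembles the projection theorems of fractal geometry, but those concern almost every projection in a fixed dimension. Here the projection is prescribed, and the dimension tends to infinity first.

Our proof compares two impulse trains that explain the same output, and compresses the pair scale by scale. The use of two copies is an entropy version of Kaufman's energy method [16]. Linearizing at each scale is in the spirit of [17], and the minimum in (1) is analogous to the dimension profiles of [18]. We also use Landau's trace argument [1]. The new ingredients are a determinant bound for Poisson points that is uniform over adaptive choices of derivatives, and a description of a pair of impulses by three moments.

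Section II fixes the definitions and Section III states the results. Section IV lists the lemmas, and Section V contains all proofs.

## II. Preliminaries

Logarithms are natural unless a base is shown. Entropy is $H$, mutual information is $I(\cdot\,;\cdot)$, and $\|\cdot\|$ is the norm of the real space $L^2(\mathbb R)$. We use standard facts from [19] and [20].

### A. White Lévy noises

A white Lévy noise $X$ is the derivative of a Lévy process with Gaussian coefficient $\sigma$ and Lévy measure $\nu$. As in [12], we require $\int_{|a|>1}|a|^\theta\,d\nu<\infty$ for some $\theta>0$. We exclude deterministic noises.

By the Lévy–Itô decomposition, $X$ is the sum of a constant, a Gaussian white noise, and a compensated sum of impulses $a_j\delta(\cdot-t_j)$. The pairs $(t_j,a_j)$ form a Poisson process of intensity $dt\,d\nu$, independent of the Gaussian part.

Put $\lambda=\nu(\mathbb R)$. We call $X$ *impulsive Poisson* if $\sigma=0$ and $\lambda<\infty$. Then $X=\mu+\sum_ja_j\delta(\cdot-t_j)$, and $A$ denotes an amplitude with law $\nu/\lambda$.

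### B. Quantization

Let $[x]_m=\lfloor mx+\frac12\rfloor/m$. The moment condition gives $H([A]_1)<\infty$. Counting overlapping cells gives, for $k\le m$,
$$-\log2\le H([A]_m)-H([A]_k)\le\log(3m/k).\tag{3}$$
The information dimension is $d(A)=\lim_mH([A]_m)/\log m\in[0,1]$, when the limit exists.

**Definition 1** ([12]). Let $X_i^{(n)}=\int_{(i-1)/n}^{i/n}X(t)\,dt$. The quantization entropy of $X$ is $\mathcal H_{m,n}(X)=nH([X_1^{(n)}]_m)$.

**Definition 2.** The *rate of innovation* is $\rho=\lambda(1+d(A))$ if $X$ is impulsive Poisson and $d(A)$ exists. It is $\rho=\infty$ if $X$ is not impulsive Poisson.

### C. Filtered noises and their rate-distortion function

A *filter* is a nonzero real function $g$ with $g,g'\in L^2(\mathbb R)$. Its spectrum is $B=\{\hat g\ne0\}$, where $\hat g(\xi)=\int g(t)e^{-2\pi i\xi t}dt$. Its bandwidth is $W=|B|\in(0,\infty]$. The condition on $g'$ is automatic when $B$ is bounded.

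**Definition 3.** For $T\in\mathbb N$, let $S_T=\int_0^Tg(\cdot-t)X(t)\,dt$, a random element of $L^2(\mathbb R)$. Set
$$R_T(D)=\frac1T\inf\big\{I(S_T;\hat S):\ \mathbb E\|S_T-\hat S\|^2\le DT\big\},\qquad R(D)=\limsup_{T\to\infty}R_T(D).$$

The infimum is unchanged if $I(S_T;\hat S)$ is replaced by $I(X;\hat S)$, since $\hat S$ can be generated from $S_T$ alone.

**Remark 1.** Definition 3 makes sense even for heavy-tailed noise. If $X$ has mean zero and finite variance $v$ per unit time, the stationary process $S=g*X$ satisfies
$$\mathbb E\|\mathbf 1_{[0,T]}S-S_T\|^2=2v\int g(x)^2\min\{|x|,T\}\,dx=o(T).$$
The usual rate-distortion function of $S$ therefore lies between $R(2D)$ and $R(D/2)$, and our results apply to it.

The data processing inequality gives two monotonicity properties.

- **(M1)** If $X=X'+X''$ with independent summands, then $R_T$ for $X$ is at least $R_T$ for $X'$. To see this, give $X''$ to the decoder.
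- **(M2)** If $|\hat g|\ge c$ on a bounded symmetric set $B'$, then $R_T(D)$ for $g$ is at least $R_T(D/c^2)$ for the ideal filter with frequency response $\mathbf 1_{B'}$. To see this, apply the multiplier $\mathbf 1_{B'}/\hat g$.

## III. Main Results

### A. Compressibility of filtered innovations

**Theorem 1.** Let $X$ be a white Lévy noise and $g$ a filter of bandwidth $W$. If $W<\infty$ or $X$ is impulsive Poisson, then, as $m\to\infty$,
$$R(m^{-2})=\min_{1\le k\le m}\Big\{\mathcal H_{k,k}(X)+W\log\frac mk\Big\}+o(\log m),$$
with the convention $\infty\cdot0=0$. In the remaining case, $R(m^{-2})/\log m\to\infty$. The same statements hold for $\liminf_TR_T$.

The proof is in Section V-A. The upper bound is attained by a two-stage code, which describes the innovation at resolution $1/k$ and then quantizes the residual in an orthonormal basis of the band.

**Theorem 2.** Whenever $\rho$ is defined,
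$$\lim_{D\to0}\frac{R(D)}{\frac12\log(1/D)}=\min\{\rho,W\}.$$

The next result measures how much of the innovation is hidden by the filter. Let $\mathbf X_{m,T}=([X_i^{(m)}]_m)_{1\le i\le mT}$.

**Theorem 3.** Let $X$ be impulsive Poisson with $\mathbb EA^2<\infty$, and assume that $d(A)$ exists. Then
$$\limsup_{T\to\infty}\frac1T\sup_{\hat S}H(\mathbf X_{m,T}\mid\hat S)=\max\{\rho-W,0\}\log m+o(\log m).$$
The supremum is over all $\hat S$, jointly distributed with $X$, such that $\mathbb E\|S_T-\hat S\|^2\le Tm^{-2}$.

Theorems 2 and 3 are proved in Section V-B.

### B. Special cases

| Innovation | Dimension of the filtered process |
|---|---|
| Poisson, discrete amplitudes | $\min\{\lambda,W\}$ |
| Poisson, Cantor-distributed amplitudes | $\min\{\lambda(1+\log_32),W\}$ |
| Poisson, amplitudes with a density | $\min\{2\lambda,W\}$ |
| Gaussian, stable, Laplace, or any noise with $\lambda=\infty$ | $W$ |

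The last row includes noises whose increments have singular laws.

### C. Comparison and discussion

The coefficient $\kappa(n)$ of $\log m$ in [12] is obtained by letting $m\to\infty$ first. For discrete-continuous amplitudes it tends to $\lambda d(A)$, so it counts amplitudes only. Theorem 1 shows that lossy compression is governed by the diagonal $m=n$, which also counts locations. It also shows that the ranking of stable noises in [12], [13] disappears at leading order behind any filter of finite bandwidth.

Suppose that $X$ has finite variance and $B\subset[-\frac12,\frac12]$. Sampling at the integers is then an isometry, and the computation in Remark 1 applies to the samples. Their dimension is therefore $\min\{\rho,W\}$. So the bound of [10] is attained exactly when $\rho\ge W$.

Finally, Theorem 3 is a sampling theorem. The bandwidth needed to retain the innovation is $\lambda(1+d(A))$, which is below the parameter count $2\lambda$ whenever $d(A)<1$. Every spectrum of that measure works, and no randomization of the measurements is needed.

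## IV. Some Useful Lemmas

### A. Quantization entropy on the diagonal

**Lemma 1.** If $X$ is impulsive Poisson, then $\mathcal H_{k,k}(X)=\lambda\log k+\lambda H([A]_k)+o(\log k)$. Otherwise, $\mathcal H_{k,k}(X)/\log k\to\infty$.

### B. Bandlimited functions

Let $B$ be symmetric with $0<W=|B|<\infty$. Let $PW_B$ be the space of real $L^2$ functions with spectrum in $B$, and $P_B$ the orthogonal projection onto it. For an interval $J$, consider the operator $\mathcal A_J=P_B\mathbf 1_JP_B$ on $PW_B$. Let $\Pi_J$ be its spectral projection for $[\frac12,1]$. Then
$$\Pi_J\le2\mathcal A_J,\qquad I-\Pi_J\le2(I-\mathcal A_J).\tag{4}$$

**Lemma 2.**

(a) $\operatorname{rank}\Pi_J=W|J|+o(|J|)$ as $|J|\to\infty$.

(b) Let $r_0,r_1,\dots$ be i.i.d. in $PW_B$ with $\mathbb E\|r_0\|^2\le v$, and let $Y=\sum_{i<T}r_i(\cdot-i)$. For $\epsilon>0$ and all large $T$, there is a discrete $\hat Y$ with
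$$\mathbb E\|Y-\hat Y\|^2\le\epsilon^2T,\qquad H(\hat Y)\le T\Big(\frac W2\log(1+v/\epsilon^2)+C_W\Big).$$

Part (a) goes back to [1].

Now let $B$ also be bounded, so that the functions in $PW_B$ are entire. Define $\psi_{t,p}\in PW_B$ by $\langle\psi_{t,p},f\rangle=f^{(p)}(t)$. On a unit interval, $\sup f^2\le2\int(f^2+f'^2)$. Hence
$$\sum_{i\in\mathbb Z}\sup_{[i,i+1]}|f^{(p)}|^2\le C_B\|f\|^2\qquad(f\in PW_B,\ 0\le p\le3).\tag{5}$$

**Lemma 3.** Let $B$ be bounded, $\beta\in[0,1]$ and $\lambda(1+\beta)<W$. Let $t_1,\dots,t_N$ be a Poisson process of rate $\lambda$ on $[0,T]$, with independent Bernoulli$(\beta)$ marks $\chi_j$. A *selection* $\mathcal E$ assigns to each $j$ a set $\mathcal E_j\subset\{0,1,2\}$ with $|\mathcal E_j|\le1+\chi_j$. Let $G_{\mathcal E}$ be the Gram matrix of the vectors $\psi_{t_j,p}$, $p\in\mathcal E_j$. Then, as $\kappa\to0$,
$$\limsup_{T\to\infty}\frac1T\,\mathbb E\max_{\mathcal E}\log\frac1{\det(G_{\mathcal E}+\kappa I)}=o\Big(\log\frac1\kappa\Big).$$

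The left side is nondecreasing in $\beta$, as one sees by coupling the marks.

### C. Pairs of impulses

**Lemma 4.** Let $0<\ell\le1$ and $x,x',\tilde x,\tilde x'\in[0,\ell]$. Suppose that $x'-x$ and $\tilde x'-\tilde x$ are both nonnegative or both nonpositive. For real $a,\tilde a,a'$, put
$$\omega=(a\delta_x-a'\delta_{x'})-(\tilde a\delta_{\tilde x}-a'\delta_{\tilde x'}),\qquad y_p=\int\frac{s^p}{p!}\,d\omega(s).$$
Then, for $f\in C^3[0,\ell]$ and an absolute constant $C$,
$$\Big|\int f\,d\omega-\sum_{p=0}^2y_pf^{(p)}(0)\Big|\le C\ell\,\max_{p\le2}|y_p|\,\sup_{[0,\ell]}|f'''|.$$

The next lemma distributes the available bandwidth among impulses and scales.

**Lemma 5.** Let $d_1,\dots,d_n$ be $[0,1]$-valued random variables on a finite probability space, and let $\beta\ge0$. There are $[0,1]$-valued random variables $\beta_1,\dots,\beta_n$ such that, for all $k$,
$$\mathbb E\beta_k\le\beta,\qquad\sum_{i\le k}\beta_i\le\sum_{i\le k}d_i,$$
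and
$$\sum_{k=1}^n\mathbb E\beta_k\ge\min_{0\le k\le n}\Big\{\sum_{i\le k}\mathbb Ed_i+\beta(n-k)\Big\}.$$

Lemmas 3–5 lead to the central estimate.

**Lemma 6.** Let $\hat g=\mathbf 1_B$ with $B$ bounded. Let $X$ be impulsive Poisson with $1/C_0\le|A|\le C_0$, and let $\beta\in[0,1]$ satisfy $\lambda(1+\beta)<W$. Fix $n\in\mathbb N$ and $C_1>0$. As the integer $q\to\infty$,
$$\liminf_{T\to\infty}R_T(C_1q^{-2n})\ge\lambda(n-6)\log q+\lambda\min_{0\le k\le n}\big\{H([A]_{q^k})+\beta(n-k)\log q\big\}-o(\log q).$$

## V. Proofs

### A. Proof of Theorem 1

Let $\Phi(m)$ be the minimum in (1). If $X$ is not impulsive Poisson and $W<\infty$, Lemma 1 gives $\Phi(m)=W\log m+O(1)$. If $X$ is impulsive Poisson, it lets us replace $\mathcal H_{k,k}$ by $\lambda\log k+\lambda H([A]_k)$ at a cost of $o(\log m)$.

*Upper bound.* First let $X$ be impulsive Poisson, and fix $k$. For each unit interval, send the number of impulses. For each impulse, send $[a_j]_k$ and the location, rounded to a uniform grid with $k\lceil1+|[a_j]_k|\rceil$ points per unit interval. Since $\mathbb E\log(1+|A|)<\infty$, this costs at most
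$$\lambda\log k+\lambda H([A]_k)+C$$
nats per unit time, with $C$ independent of $k$.

Each filtered impulse is reproduced with error at most $(\|g\|+\|g'\|)/k$. The residual therefore has the form in Lemma 2(b), with $v=C/k^2$.

- If $W<\infty$, apply that lemma with $\epsilon=1/m$. This adds at most $W\log(m/k)+C$ nats per unit time. Now minimize over $k\le m$.
- If $W=\infty$, take $k$ to be a large constant multiple of $m$, replace the residual by its mean, and use (3).

If $X$ is not impulsive Poisson and $W<\infty$, apply the first stage with $k=1$ to the impulses with $|a_j|>1$. The residual has finite second moment. Lemma 2(b) then gives $R(m^{-2})\le W\log m+C$.

*Lower bound.* For large $C_0$, let
$$B'=\{\xi:|\xi|\le C_0,\ |\hat g(\xi)|\ge1/C_0\}.$$
Let $X'$ consist of the impulses with $1/C_0\le|a_j|\le C_0$. Denote their rate by $\lambda'$ and their amplitude by $A'$. As $C_0\to\infty$, we have $W'=|B'|\to W$ and $\lambda'\to\lambda$.

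By (M2), we may use the ideal filter on $B'$ at distortion $C_0^2m^{-2}$. In applying Lemma 6 we take $q=\lfloor m^{1/n}\rfloor$, so that $q^n\le m$ and $\log(m/q^n)\to0$.

**Case 1: $\sigma>0$.** By (M1), keep only the Gaussian part. Then $S_T$ has covariance $\sigma^2\mathcal A_{[0,T]}$. By Lemma 2(a), it has $W'T+o(T)$ independent Gaussian coordinates of variance at least $\sigma^2/2$. The Shannon lower bound gives a rate of at least $W'\log m-O(1)$.

**Case 2: $\sigma=0$ and $W\le\lambda\le\infty$.** Fix $0<\lambda''<W$, and choose $C_0$ so that $\lambda',W'>\lambda''$. Thin $X'$ independently to rate $\lambda''$. By (M1) and Lemma 6 with $\beta=0$, the rate is at least $(\lambda''(1-6/n)-o(1))\log m$.

In both cases, $\liminf_m\liminf_TR_T(m^{-2})/\log m\ge W$. This suffices, because $\Phi(m)\le W\log m+O(1)$ when $W<\infty$.

**Case 3: $\sigma=0$ and $\lambda<W$.** Put $\beta^*=\min\{1,W/\lambda-1\}$. Then
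$$\Phi(m)=\lambda\log m+\lambda\min_{k\le m}\Big\{H([A]_k)+\beta^*\log\frac mk\Big\}+o(\log m).$$
For $W\le2\lambda$ this is a rearrangement. For $W\ge2\lambda$, (3) shows that $k=m$ attains both minima up to a constant.

Fix $0<\beta<\beta^*$, and take $C_0$ so large that $\lambda(1+\beta)<W'$. Conditioning on whether an impulse is retained, and using (3), we get
$$\lambda H([A]_k)\le\lambda'H([A']_k)+(\lambda-\lambda')\log k+C.$$
Thus (M1) and Lemma 6, applied to $X'$, give
$$\liminf_TR_T(m^{-2})\ge\Phi(m)-\Big(3(\lambda-\lambda')+\lambda(\beta^*-\beta)+\frac{6\lambda}n+o(1)\Big)\log m.$$
Let $n\to\infty$, $C_0\to\infty$ and $\beta\to\beta^*$. ∎

### B. Proofs of Theorems 2 and 3

If $\rho<\infty$, Lemma 1 gives $\mathcal H_{k,k}=\rho\log k+o(\log k)$. The expression minimized in (1) is then affine in $\log k$, up to $o(\log m)$. Its minimum is therefore $\min\{\rho,W\}\log m+o(\log m)$. The case $\rho=\infty$ was settled above. Since $R$ is monotone, Theorem 2 follows.

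For Theorem 3, write $\mathbf X=\mathbf X_{m,T}$, so that $H(\mathbf X)=T\mathcal H_{m,m}$. A nearly optimal $\hat S$ generated from $S_T$ satisfies $I(\mathbf X;\hat S)\le TR_T(m^{-2})+1$. This proves the lower bound.

For the upper bound, place an impulse of amplitude $[X_i^{(m)}]_m-[\mu/m]_m$ at each point $i/m$, and filter the result. Cells without impulses cause no error, and the $j$th true impulse causes an error of at most $C(1+|a_j|)/m$. After adding the drift term and the mean error, we obtain a function $\tilde S$ of $\mathbf X$ with $\mathbb E\|S_T-\tilde S\|^2\le CTm^{-2}$.

Given an admissible $\hat S$, draw $\hat S'$ afresh from the conditional law of $\hat S$ given $\mathbf X$. The triangle inequality through $\tilde S$ gives $\mathbb E\|S_T-\hat S'\|^2\le C'Tm^{-2}$. Hence
$$I(\mathbf X;\hat S)\ge I(S_T;\hat S')\ge TR_T(C'm^{-2}),$$
and Theorem 1 completes the proof. ∎

### C. Proof of Lemma 1

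Let $Y=[X_1^{(k)}]_k$. In the impulsive Poisson case, let $N$ count the impulses in $[0,1/k]$. Then
$$H(Y)=H(N)+H(Y\mid N)-H(N\mid Y),\qquad kH(N)=\lambda\log k+O(1).$$
Given $N=i\ge1$, the difference between $Y$ and the sum of the quantized amplitudes takes at most $i+3$ values. Therefore
$$H(Y\mid N=i)\le iH([A]_k)+\log(i+3),\qquad H(Y\mid N=1)\ge H([A]_k)-\log4.$$
Since $H(Y\mid N=0)=0$, we obtain $kH(Y\mid N)=\lambda H([A]_k)+O(1)$.

The variable $N-\mathbf 1\{Y\ne[\mu/k]_k\}$ is a nonnegative integer. Its mean is $o(1/k)$, because $\Pr\{|A|\le1/k\}\to0$. Comparison with a geometric law gives $kH(N\mid Y)=o(\log k)$.

If $\sigma>0$, the density of $X_1^{(k)}$ is at most $C\sqrt k$, so $H(Y)\ge\frac12\log k-C$.

If $\lambda=\infty$, fix $\delta>0$ and let $p_k=\Pr\{|Y|>\delta\}$, which tends to zero. The event that exactly one impulse exceeds $2\delta$ in modulus shows that $\liminf kp_k\ge\nu(|a|>2\delta)$. Use $H(Y)\ge p_k\log(1/p_k)$ and let $\delta\to0$. ∎

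### D. Proof of Lemma 2

(a) Let $\varphi$ be the inverse Fourier transform of $\mathbf 1_B$. Then $\operatorname{tr}\mathcal A_J=W|J|$, and
$$\operatorname{tr}(\mathcal A_J-\mathcal A_J^2)=\int\varphi(x)^2\min\{|x|,|J|\}\,dx=o(|J|).$$
Apply the inequality $|\mathbf 1_{[1/2,1]}(s)-s|\le2s(1-s)$ to the eigenvalues.

(b) We may center the $r_i$. Put $\Pi=\Pi_{[0,T]}$. By (4), independence and dominated convergence,
$$\mathbb E\|Y-\Pi Y\|^2\le2\sum_{i<T}\mathbb E\int_{\mathbb R\setminus[-i,T-i]}r_0^2=o(T).$$
Round the $WT+o(T)$ coordinates of $\Pi Y$ with step $\epsilon/\sqrt W$. The squared rounding error is at most $\epsilon^2T/4+o(T)$. The coordinates have total variance at most $vT$, so the Gaussian maximum-entropy bound for integer vectors gives the stated entropy. ∎

### E. Proof of Lemma 3

Label the points in random order. Let $5c=W-\lambda(1+\beta)$. Fix $\eta\in(0,1)$ and an integer $r\ge4W/(c\eta)$, and put $\delta=32^{-1/\eta}$. For a selection $\mathcal E$, define operators on $PW_B$ by
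$$F=\sum_j\sum_{p\in\mathcal E_j}\psi_{t_j,p}\otimes\psi_{t_j,p},\qquad Q_\kappa=\kappa(F+\kappa I)^{-1}.$$
Define $Q_\kappa^{(j)}$ in the same way, using only the labels smaller than $j$. Then
$$I-F/\kappa\le Q_\kappa\le Q_\kappa^{(j)}\le I.$$

*Step 1: A Wronskian bound.* For an operator $Q$, let $\Gamma_Q(t)$ be the matrix $(\langle\psi_{t,p},Q\psi_{t,p'}\rangle)_{0\le p,p'\le2}$. We claim that for every $L$ there is $\gamma(L)\in(0,1)$ with the following property. If $|J|=L$, $0\le Q\le I$ and $\operatorname{tr}\Pi_JQ\ge3$, then
$$\big|\{t\in J:\ \Gamma_Q(t)\text{ has an eigenvalue}\le\gamma(L)\}\big|\le\delta L.\tag{6}$$

By translation we may fix $J$. Such a $Q$ has rank at least three, so $Q\ge\sum_{i=1}^3f_i\otimes f_i$ for some linearly independent $f_i\in PW_B$. These functions are entire, so their Wronskian has isolated zeros. Hence $\Gamma_Q(t)$ is positive definite for almost every $t$.

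The admissible $Q$ form a compact metrizable set in the weak operator topology. For fixed $\gamma$, the measure in (6) is upper semicontinuous in $Q$, by Fatou's lemma. It decreases to zero as $\gamma\downarrow0$. Dini's theorem proves the claim.

*Step 2: Good windows.* Call an interval $J$ of length $L$ *$\kappa$-good* if
$$\sum_{t_j\in J}(1+\chi_j)\le(W-4c)L,\qquad\Lambda_J:=\sum_{t_j\notin J}\sum_{p=0}^2\|\Pi_J\psi_{t_j,p}\|^2\le c\kappa L.$$
This notion does not involve the selection. By (4),
$$\mathbb E\Lambda_J\le2\lambda\sum_{p=0}^2\int\psi_{0,p}(x)^2\min\{|x|,L\}\,dx=o(L).$$
So, for fixed $\kappa$, a window is good with probability tending to one as $L\to\infty$, uniformly in $T$. By Cauchy–Schwarz, the expected number of its points on the event that it is not good is $o(L)$.

Take $L$ so large that $\operatorname{rank}\Pi_J\ge(W-c)L$. If $J$ is good, the range of $\Pi_J$ contains a subspace of dimension at least $3cL$ orthogonal to all selected vectors with $t_j\in J$. The trace of $F$ on this subspace is at most $\Lambda_J$. Therefore, for every selection,
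$$\operatorname{tr}\Pi_JQ_\kappa\ge2cL.\tag{7}$$

*Step 3: Choice of scales.* Let $C_2=\max_{p\le2}\|\psi_{0,p}\|^2$ and $\kappa_0=1$. For $i=0,\dots,r-1$, make the following choices in turn.

Choose $L_i\ge3/c$ large enough for (7), and split $[0,T]$ into windows of length $L_i$. Let $b_i$ count the points outside complete $\kappa_i$-good windows. By Step 2, we may arrange that $\mathbb Eb_i\le\eta T/r+O(1)$. Put $\gamma_i=\gamma(L_i)$, and choose $\kappa_{i+1}<\min\{\kappa_i,\gamma_i\}$ such that
$$2e^{C_2}/\gamma_i\le\kappa_{i+1}^{-\eta}.\tag{8}$$

Now fix a realization and a selection. The operators $Q_{\kappa_i}-Q_{\kappa_{i+1}}$ are nonnegative, and their traces sum to at most $\operatorname{rank}F\le2N$. Thus one of them, with index $i=i(\mathcal E)$, has trace at most $2N/r$.

By (4), $\sum_J\Pi_J\le2I$. Together with (7), this shows that at most $4N/(rcL_i)$ good windows of scale $i$ have $\operatorname{tr}\Pi_JQ_{\kappa_{i+1}}<cL_i$. Each contains at most $WL_i$ points, so together they contain at most $\eta N$ points.

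*Step 4: A union bound.* At scale $i$, write $Q=Q^{(j)}_{\kappa_{i+1}}$. Call $j$ *unlucky* if $t_j$ lies in a complete window $J$ with $\operatorname{tr}\Pi_JQ\ge3$, but $\Gamma_Q(t_j)$ has an eigenvalue at most $\gamma_i$.

Condition on $N$, the marks, and the window of each point, and fix a selection. By (6), $j$ is unlucky with probability at most $\delta$, given $t_1,\dots,t_{j-1}$. The probability of at least $\eta N$ unlucky points is therefore at most $2^N\delta^{\eta N}=16^{-N}$.

There are at most $8^N$ selections. So, outside an event of probability at most $r2^{-N}$ given $N$, every selection has at most $\eta N$ unlucky points at every scale.

*Step 5: Counting small eigenvalues.* Work outside that event. Fix a selection, and put $i=i(\mathcal E)$, $\kappa=\kappa_{i+1}$ and $M=\sum_j|\mathcal E_j|\le2N$. By Steps 3 and 4, $\Gamma_{Q_\kappa^{(j)}}(t_j)\ge\gamma_iI$ for all but $b\le b_i+2\eta N$ labels. Adding the points one at a time gives
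$$\det(I+G_{\mathcal E}/\kappa)=\prod_j\det\Big(I+\kappa^{-1}\Gamma_{Q_\kappa^{(j)}}(t_j)\big|_{\mathcal E_j\times\mathcal E_j}\Big)\ge\gamma_i^M\kappa^{-(M-2b)}.$$
Let $\mathcal N$ count the eigenvalues of $G_{\mathcal E}$ below $\kappa$. Since $\operatorname{tr}G_{\mathcal E}\le C_2M$, the same determinant is at most $(2e^{C_2})^M\kappa^{-(M-\mathcal N)}$. By (8), $\mathcal N\le2b+\eta M$.

Let $\mathcal N^*$ be the largest number of eigenvalues below $\kappa_r$ over all selections. The exceptional event contributes $O(1)$ to its mean, so
$$\mathbb E\mathcal N^*\le(2+6\lambda)\eta T+O(1).$$
Finally, for every $\kappa\le1$ and every selection,
$$-\log\det(G_{\mathcal E}+\kappa I)\le\mathcal N^*\log(1/\kappa)+2N\log(1/\kappa_r).$$
Since $\eta$ is arbitrary, the lemma follows. ∎

### F. Proof of Lemma 4

Let $y=\max_{p\le2}|y_p|$. Subtracting the quadratic Taylor polynomial from $f$ leaves a function whose $C^2$ norm is at most $C\ell\sup|f'''|$. It therefore suffices to prove that $|\int f\,d\omega|\le Cy\|f\|_{C^2}$.

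Write $\omega=y_0\delta_{\tilde x}+\omega'$, where
$$\omega'=a(\delta_x-\delta_{\tilde x})-a'(\delta_{x'}-\delta_{\tilde x'}).$$
Then $\int f\,d\omega'=\int\phi f'$, with $\phi=\pm a\mathbf 1_J\pm a'\mathbf 1_{J'}$. Here $J$ has endpoints $x,\tilde x$, and $J'$ has endpoints $x',\tilde x'$. Taking $f(s)=s$ and $f(s)=s^2/2$ shows that $|\int\phi|$ and $|\int s\phi(s)\,ds|$ are at most $2y$.

By hypothesis, the left endpoints of $J,J'$ are in the same order as their right endpoints. So $\phi$ changes sign at most once, and there is $s_0\in[0,\ell]$ such that $(s-s_0)\phi(s)$ has constant sign. Consequently,
$$\Big|\int\phi f'\Big|\le|f'(s_0)|\Big|\int\phi\Big|+\sup|f''|\,\Big|\int(s-s_0)\phi(s)\,ds\Big|\le Cy\|f\|_{C^2}.\qquad∎$$

### G. Proof of Lemma 5

Let $p_\omega>0$ be the probability of the outcome $\omega$. Form a network with a source, a sink, nodes $(\omega,k)$ and nodes $k$, for $1\le k\le n$. Its edges are:

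- source $\to(\omega,k)$, with capacity $p_\omega d_k(\omega)$;
- $(\omega,k)\to(\omega,k+1)$, with infinite capacity;
- $(\omega,k)\to k$, with capacity $p_\omega$;
- $k\to$ sink, with capacity $\beta$.

Take a maximal flow, and write its value on the edge $(\omega,k)\to k$ as $p_\omega\beta_k(\omega)$. The constraints on $\beta_k$ follow from the capacities and conservation of flow. By the max-flow min-cut theorem, it remains to bound every finite cut from below.

The source side of such a cut contains the nodes $(\omega,k)$ with $k>x_\omega$, for some thresholds $x_\omega$. Suppose it contains $n-l$ of the nodes $k$. Its capacity is then at least
$$\sum_\omega p_\omega\Big(\sum_{k\le x_\omega}d_k(\omega)+\max\{l-x_\omega,0\}\Big)+\beta(n-l).$$
Since $0\le d_k\le1$, this is at least $\sum_{k\le l}\mathbb Ed_k+\beta(n-l)$. ∎

### H. Proof of Lemma 6

We may take the drift to be zero. Constants $C$ may depend on all the fixed data, including $n$, but not on $q$ or $T$.

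*Step 1: Digits of the amplitudes.* Write $\langle x\rangle_k=\lfloor q^kx\rfloor$. Put
$$\pi_k(a)=\Pr\{\langle A\rangle_k=\langle a\rangle_k\},\qquad\Delta_k=\log_q\frac{\pi_{k-1}}{\pi_k},\qquad d_k=\min\{\Delta_k,1\}.$$
Each cell has $q$ subcells, so $\Pr\{\Delta_k(A)>1+s\}\le q^{-s}$. Hence $\mathbb E(\Delta_k-d_k)\le1/\log q$, and
$$\log q\sum_{i\le k}\mathbb Ed_i\ge H([A]_{q^k})-C.$$
The $d_k$ are functions of $\langle A\rangle_n$, which takes finitely many values. Let $\beta_k(a)$ be given by Lemma 5. It suffices to show that
$$\liminf_TR_T(C_1q^{-2n})\ge\lambda\Big(n-6+\sum_{k=1}^n\mathbb E\beta_k(A)\Big)\log q-o(\log q).\tag{9}$$

*Step 2: Two explanations of one reconstruction.* Label the $N$ impulses in $[0,T]$ in random order. Write $t_j=c_j+x_j$, with $c_j\in q^{-1}\mathbb Z$ and $x_j\in[0,1/q)$. Put $U=(N,(c_j)_j)$ and $Z=(a_j,x_j)_j$. Given $U$, all entries of $Z$ are independent, and each $x_j$ is uniform.

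Let $\hat S$ be an admissible reconstruction generated from $S_T$. Let $Z'=(a_j',x_j')_j$ be a conditionally independent copy of $Z$ given $(U,\hat S)$. Let $Y$ be the difference of the two corresponding filtered signals. Then
$$I(S_T;\hat S)\ge I(Z;Z'\mid U),\qquad\mathbb E\|Y\|^2\le4C_1q^{-2n}T.\tag{10}$$

We attach several quantities to each impulse, omitting the index $j$. Its *moments* are
$$M_p=\frac{ax^p-a'x'^p}{p!},\qquad p=0,1,2.$$
Put $\tau=|x-x'|$. Let $w$ be the largest integer at most $n$ with $\tau\le q^{-w}$. Let $u$ be the largest integer in $[0,w]$ with $|M_0|\le q^{-u}$, or $u=0$ if there is none. Put $z=\min\{n,2w-u\}$. Then
$$|M_0|+\tau\le Cq^{-u},\qquad|M_0|>q^{-u-1}\ \text{ if }u<w,\qquad\tau>q^{-w-1}\ \text{ if }w<n.\tag{11}$$

The *type* of the impulse is $(u,w,\mathbf 1\{x\le x'\})$. Its *digits* at level $k$, numbered $0,1,2$, are
$$\langle a\rangle_k,\qquad\langle M_1\rangle_k,\qquad\langle M_2\rangle_k.$$

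Let $\Xi$ list all types and all digits of level $n$, and let $\mathbf a'=(a_j')_j$. Let $P^0$ be the law under which $Z$ and $Z'$ are independent given $U$. Data processing for relative entropy gives
$$I(Z;Z'\mid U)\ge\mathbb E\log\frac1{P^0(\Xi\mid U,\mathbf a')}-H(\Xi\mid U,\mathbf a').\tag{12}$$
The expectation and the entropy refer to the true joint law. Step 3 bounds the first term, and Steps 4 and 5 bound the second.

*Step 3: Probability under independence.* Fix $a$, $a'$, the type, $\langle M_1\rangle_n$ and $\langle M_2\rangle_n$. We bound the area of the compatible pairs $(x,x')$ in two ways.

If $u<w$, the linear map $(x,x')\mapsto(M_1,x'-x)$ has determinant $M_0$. By (11), the area is at most $Cq^{1-n-(w-u)}$. If $u=w$, the constraint on $M_1$ alone gives the same bound.

If $w<n$, the map $(x,x')\mapsto(M_1,M_2)$ has Jacobian of modulus $|aa'|\tau$. It is at most two-to-one on $\{\tau\ne0\}$, since there its fibres lie in transversal intersections of a line and a conic. So the area is at most $Cq^{1-n-(n-w)}$.

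We have $\max\{w-u,n-w\}=(w-u)+(n-z)$. Under $P^0$, the pair $(x,x')$ has density $q^2$ and is independent of the amplitudes. The first term in (12) is therefore at least $\log q\;\mathbb E\sum_j\mathsf G_j-CT$, where
$$\mathsf G=\sum_{k=1}^n\Delta_k(a)+n+(w-u)+(n-z)-3.\tag{13}$$

*Step 4: A code for $\Xi$.* Given all previous variables, draw independent Bernoulli marks $\chi_{j,k}$ with means $\beta_k(a_j)$. The decoder knows $U$ and $\mathbf a'$. First send the marks, the types and the digits of level $0$, at a cost of at most $CT$.

Then proceed through the levels $k=1,\dots,n$. At level $k$, *omit* the digits whose numbers lie in
$$\mathcal E_j=\begin{cases}\{1\},&\chi_{j,k}=0,\\ \{0,1\},&\chi_{j,k}=1\text{ and }k\le z_j,\\ \{1,2\},&\chi_{j,k}=1\text{ and }k>z_j,\end{cases}$$
and send the others. Given the previous level, digit $0$ can be sent with $\Delta_k(a)\log q$ nats, and digit $2$ with $\log q$ nats. In two situations a digit has at most $C$ possible values, and so costs only a constant.

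- If $k\le u$, this holds for digits $0$ and $2$. Indeed, (11) gives $|a-a'|+|M_2|\le Cq^{-k}$.
- If $u+3\le k\le z-1$, it holds for digit $2$.

To prove the second assertion, note that $w\ge u+2$ in this range. We have the identities
$$2M_2=\frac{M_1^2}{M_0}-\frac{aa'\tau^2}{M_0},\qquad\frac{M_1}{M_0}=x+\frac{a'(x-x')}{M_0}.$$
By (11), $|aa'\tau^2/M_0|\le Cq^{u+1-2w}\le Cq^{-k}$ and $|M_1/M_0|\le C/q$. The previous level locates $(M_0,M_1)$ in a square of side $q^{1-k}\le|M_0|/q$. On this square, the gradient of $M_1^2/M_0$ is at most $C/q$. Hence $M_2$ is already known to within $Cq^{-k}$, as claimed.

The sent digits thus cost at most $\log q\;\mathbb E\sum_j\mathsf C_j+CT$, where
$$\mathsf C=\sum_{u<k\le z}(1-\chi_k)\Delta_k+\sum_{z<k\le n}(\Delta_k+1-\chi_k)+3.\tag{14}$$
The final term pays for digit $2$ at levels $u+1$, $u+2$ and $z$.

*Step 5: The omitted digits cost almost nothing.* Fix a level $k$. We bound the entropy of its omitted digits, given the initial data, all earlier levels, and the digits sent at level $k$.

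Given the initial data and the earlier levels, draw a conditionally independent copy of $(a_j,x_j,x_j')_j$, and denote its quantities by tildes. Conditioning on this copy does not change the entropy in question. Put
$$y_{j,p}=q^k(M_{j,p}-\tilde M_{j,p}),\qquad\text{so that }|y_{j,p}|\le q.$$
Let $V$ be the sum of the squared numbers of impulses in the unit intervals, so that $\mathbb EV\le CT$.

For $f\in PW_B$, we have $\langle Y,f\rangle=\sum_j\big(a_jf(c_j+x_j)-a_j'f(c_j+x_j')\big)$. The copy has the same types, so Lemma 4 applies with $\ell=1/q$. With (5) and Cauchy–Schwarz, it gives
$$\Big\|q^k(Y-\tilde Y)-\sum_j\sum_{p=0}^2y_{j,p}\psi_{c_j,p}\Big\|\le C\sqrt V.$$

Let $K$ be the operator with columns $\psi_{c_j,p}$, $p\in\mathcal E_j$, and let $y_{\mathcal E}$ be the corresponding subvector of $y$. The sent digits determine every other $y_{j,p}$ to within $1$. So there is a known $b\in PW_B$ with
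$$\|Ky_{\mathcal E}-b\|\le q^k\|Y\|+C\sqrt V.$$

Add independent uniform variables on $[0,1)$ to the omitted digits. After a known shift, we obtain a vector $\zeta$ with $|\zeta-y_{\mathcal E}|_\infty\le1$. Its conditional differential entropy equals the entropy to be bounded. By (5) and (10), the quadratic function
$$\Psi(\zeta)=\|K\zeta-b\|^2+q^{-2}|\zeta|^2$$
has expectation at most $CT$. Gibbs' inequality therefore bounds this entropy by
$$\mathbb E\Psi(\zeta)+\mathbb E\log\int e^{-\Psi}\le CT-\frac12\,\mathbb E\log\det(K^*K+q^{-2}I).\tag{15}$$

Let $K_1$ be obtained from $K$ by replacing each $c_j$ by $t_j$. The squared Hilbert–Schmidt norm of $K_1-K$ is at most $CNq^{-2}$, and
$$G_{\mathcal E}=K_1^*K_1\le2K^*K+2(K_1-K)^*(K_1-K).$$
It follows that $\det(G_{\mathcal E}+q^{-2}I)\le e^{CN}\det(K^*K+q^{-2}I)$.

For fixed $k$, the marks $\chi_{j,k}$ are i.i.d. and independent of the locations, with mean $\mathbb E\beta_k(A)\le\beta$. The selection $\mathcal E$ may depend on the locations, but Lemma 3 covers all selections at once. Hence (15), divided by $T$, has upper limit $o(\log q)$, uniformly in $\hat S$.

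*Step 6: Comparison.* By (10), (12) and Steps 3–5, it remains to bound $\mathsf G-\mathsf C$. Averaging over the marks and using $\Delta_k\ge d_k$, we obtain
$$\mathbb E[\mathsf G-\mathsf C\mid U,Z,Z']\ge n-6+\sum_{k=1}^n\beta_k+\Big[(w-u)+s_u-\sum_{u<k\le z}\beta_k(1-d_k)\Big],$$
where $s_k=\sum_{i\le k}(d_i-\beta_i)$. By Lemma 5, every $s_k$ is nonnegative. Therefore
$$s_u\ge\frac12(s_u-s_z)=\frac12\sum_{u<k\le z}(\beta_k-d_k).$$
The bracket is consequently at least
$$(w-u)-\frac12\sum_{u<k\le z}(\beta_k+d_k-2\beta_kd_k)\ge(w-u)-\frac{z-u}2\ge0.$$
Here we used $\beta_k,d_k\in[0,1]$ and $z\le2w-u$. Summing over the impulses and taking expectations proves (9). ∎

## VI. Conclusion

The number of degrees of freedom per unit time of a filtered white Lévy noise is the smaller of its bandwidth and its rate of innovation. This holds for arbitrary spectra and for singular amplitude laws. The more general formula (1) gives the quantization entropy of [12] an operational meaning in lossy compression of filtered processes.

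Three questions remain open here. When both $\rho$ and $W$ are infinite, we show only that $R(D)$ grows faster than $\log(1/D)$. Impulse responses without a square-integrable derivative are not covered. Finally, Theorem 3 concerns equivocation, and it does not provide an algorithm that recovers the impulses at bandwidths between $\rho$ and $2\lambda$.
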